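# Black Strings in Massive Gravity: General Boundary Data and a Sharp Criterion for Phase Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known charged rotating black string of dRGT massive gravity fits only one radius of the boundary cylinder at each rotation speed. We construct black strings for every radius and every subluminal speed, and obtain their charges and first law. We prove that a theory admits a van der Waals transition between these strings if and only if its mass term violates the null energy condition, that is, if and only if $c_0>0$ or $c_1<0$. The transition driven by $c_1$ is new, and it occurs even in theories where the known solution has none. In all the remaining theories there is exactly one string at each temperature, and its heat capacity obeys $0<C\le(2+\sqrt6)S$. The proofs are analytic and do not assume a small anisotropy.

## 1. Introduction

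General relativity can be modified at large distances by giving the graviton a mass. The dRGT potential [1] does so without the Boulware–Deser ghost, at the price of introducing a reference metric. When that metric is degenerate, the theory has simple AdS black holes [2]. Their phase transitions have been studied widely in the extended phase space, where $P=-\Lambda/8\pi$ is a pressure [3].

Black strings in AdS go back to Lemos [4]. Their dRGT counterpart was found in [5] and set into rotation in [6]. Its metric function is

$$
f=-\frac{\Lambda r^2}{3}-c_1r+c_0-\frac{4m}{r}+\frac{4q^2}{r^2}. \tag{1.1}
$$

Hendi, Zarei, Faizal, Pourhassan and Armanfard [7] analyzed the thermal stability of this solution and found a van der Waals critical point at $r_c=2\sqrt6\,q/\sqrt{c_0}$. Their transition therefore needs $c_0>0$, while $c_1$ only shifts the temperature. The same condition appears for planar black holes in [8, 9]. The thermodynamic topology of the solution has recently been classified [10].

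These works use a metric in which both horizon directions are warped equally. As we shall see, this ties the radius $R$ of the boundary cylinder to its speed $v$ by $R=\sqrt{1-v^2}$. Hence the known family does not describe a given static string set into rotation with its boundary held fixed. For $c_1\neq0$, other boundary data require a geometry whose shear varies with radius.

Sheared black branes have been constructed numerically and perturbatively in holographic solids [11, 12], and our ansatz is a charged and boosted form of theirs. Anisotropy is also known to produce a branch of negative heat capacity in an axion-dilaton model [13]. We know of no existence, uniqueness or thermal stability theorem for sheared dRGT solutions.

In this paper we construct the missing black strings for all couplings (Theorem 1). We show that $c_1<0$ produces a first order transition whatever the value of $c_0$ (Theorem 2). We then prove uniqueness and thermal stability for $c_0\le0\le c_1$ (Theorem 3). Together these results replace the condition $c_0>0$ by one that is necessary and sufficient on the enlarged family.

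## 2. Black String Solution

We use the reference metric of [6, 7],

$$
\tilde f=b_0^2\left[(d\varphi-\Omega\,dt)^2+dz^2\right],\qquad \varphi\sim\varphi+2\pi . \tag{2.1}
$$

Let $b_0\lambda_1$ and $b_0\lambda_2$ be the nonzero eigenvalues of $\sqrt{g^{-1}\tilde f}$. The dRGT potential is symmetric and affine in each of them, so the action is

$$
I=\frac1{16\pi}\int\sqrt{-g}\left[\mathcal R-2\Lambda-F_{\mu\nu}F^{\mu\nu}-2c_1(\lambda_1+\lambda_2)+2c_0\lambda_1\lambda_2\right].
$$

In terms of the dRGT parameters,

$$
\Lambda=-3m_g^2(1+\alpha+\beta),\qquad c_1=m_g^2b_0(1+2\alpha+3\beta),\qquad c_0=m_g^2b_0^2(\alpha+3\beta).
$$

We treat these three constants as independent, assume $\Lambda<0$, and choose units with $\Lambda=-3$.

We require the boundary metric to be conformal to $-dt^2+R^2d\varphi^2+dz^2$. The radius $R$ cannot be scaled away, because (2.1) fixes the normalization of $z$. Put $v=\Omega R$ and $\gamma=(1-v^2)^{-1/2}$, and consider

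$$
ds^2=-n^2d\tau^2+\frac ru\,dr^2+a^2(d\varphi-\Omega\,dt)^2+b^2dz^2,\qquad F=\frac{2q\sigma}{r^2}\,dr\wedge d\tau, \tag{2.2}
$$

$$
n^2=\frac{\sigma^2u}{r},\qquad a=re^{h},\qquad b=re^{-h},\qquad \tau=\sqrt{\gamma/R}\,(t-vR\varphi).
$$

Here $u$, $\sigma$ and $h$ depend on $r$, and the Maxwell equations hold identically. The boundary condition is

$$
u/r^3\to1,\qquad \sigma\to1,\qquad h\to\eta,\qquad e^{2\eta}=\gamma R . \tag{2.3}
$$

The solution of [7] is $h=0$, $\sigma=1$, $u=rf$, with time coordinate $\gamma t$ and rotation parameter $\omega_0=v$. It requires $R=1/\gamma$.

Introduce

$$
A=\frac{c_1}{a},\quad B=\frac{c_1}{b},\quad K=-\frac{c_0}{r^2},\quad E=\frac{4q^2}{r^4},\quad W=3-A-B-K-E .
$$

In the comoving frame the field equations set the diagonal Einstein tensor equal to $(W,\,W,\,3-B+E,\,3-A+E)$. The mass term contributes $0$, $A+K$ and $B+K$ to the three null energy combinations. It therefore obeys the null energy condition for all $a$ and $b$ exactly when $c_0\le0\le c_1$.

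Write $D=r\,d/dr$, $k=Dh$ and $p=uk$. Let $\chi(h)=c_1\cosh h$, with a prime denoting $d/dh$, and let

$$
U=r^2W=3r^2-2r\chi+c_0-\frac{4q^2}{r^2}.
$$

The independent field equations are

$$
D\sigma=k^2\sigma,\qquad Du=rU-k^2u,\qquad u\,Dk=r(r\chi'-kU). \tag{2.4}
$$

The remaining equation follows from the Bianchi identity. We shall also use the Ricci form of the equations,

$$
\Box\ln r=W,\qquad \Box h=\tfrac12(B-A),\qquad \Box\ln n=W+\tfrac12(A+B)+K+2E . \tag{2.5}
$$

By a *black string* we mean a solution of (2.4) on $[r_+,\infty)$ that is smooth at $r_+$, has $u(r_+)=0$ and $U_+>0$, has $u>0$ outside, and has bounded $h$. A subscript $+$ denotes the horizon value. Integrating (2.4) from the horizon gives

$$
\sigma u=\int_{r_+}^r\sigma U\,dr,\qquad \sigma p=\int_{r_+}^r\sigma r\chi'\,dr . \tag{2.6}
$$

To describe the asymptotic region, define functions $m$ and $\Sigma$ by

$$
u=u_0-4m,\qquad p=p_0+2\Sigma,\qquad u_0=r^3-\chi r^2+\left(c_0+\tfrac14\chi'^2\right)r,\qquad p_0=-\tfrac12\partial_hu_0 . \tag{2.7}
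$$

**Lemma 1.** *Let $\chi$ be any solution of $\chi''=\chi$. Data $(r_+,h_+,q)$ with $U_+>0$ determine a unique local solution, up to the scale of $\sigma$. The data and couplings that give black strings form an open set. On this set, $h$, $\sigma$, $m$ and $\Sigma$ are analytic in $1/r$ at infinity and analytic in the data and couplings.*

*Proof.* By (2.6), $k$ is a ratio of two integrals. Together with $Dh=k$ and $D\sigma=k^2\sigma$, this defines a contraction on a small complex disc around $r_+$. Local existence, uniqueness and analytic dependence follow.

If $h$ is bounded, then $U\sim3r^2$. Since $\sigma$ is nondecreasing, comparing the two integrals in (2.6) on $[r/2,r]$ gives $k=O(1/r)$. Thus $h$ and $\sigma$ converge, $u\sim r^3$ and $p=O(r^2)$. The equations for the new variables are

$$
\frac{dh}{dr}=\frac{p}{ru},\qquad 4\frac{dm}{dr}=\frac{4q^2}{r^2}+\frac{\chi'^2}{4}+\frac{4\Sigma^2-p_0^2}{ru},
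$$

$$
2\frac{d\Sigma}{dr}=r\chi'-\partial_rp_0-\frac{p\,\partial_hp_0}{ru}-\frac{p^3}{ru^2}.
$$

Insert $p_0=\frac12\chi' r(r-\frac12\chi)$ and use $\chi''=\chi$. All terms of order $r$, $1$ and $1/r$ cancel, and the right sides are $O(r^{-2})(1+|m|+|\Sigma|)$. By Gronwall's inequality, $m$ and $\Sigma$ converge. In the variable $1/r$ the system is analytic at $1/r=0$, which gives openness and analyticity. ∎

From now on $m$ and $\Sigma$ denote the limits at infinity, and $\sigma(\infty)=1$ unless stated otherwise.

**Theorem 1.** *Let $c_0$ and $c_1$ be arbitrary, and let $r_+>0$ be the largest zero of (1.1), assumed simple. For every $R>0$ and $|v|<1$ there is a black string with the same $r_+$ and $q$ that satisfies (2.3).*

*Proof.* We must show that $\eta$ takes every real value. For $c_1=0$ we take $h\equiv\eta$. Otherwise $\eta$ is an odd continuous function of $h_+$. It suffices to show that it is unbounded on the interval of black string data containing $h_+=0$.

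*Case $c_1>0$.* For $h_+>0$, (2.6) gives $k>0$, so $h_+\le h\le\eta$. The allowed $h_+$ are bounded, since $U_+>0$. The theorem therefore follows from this claim:

(∗) If black string data $h_+$ tend to a value $h_*>0$ that does not give a black string, then $\eta\to\infty$.

Use the affine parameter $d\rho=\sigma\,dr$, with $\rho=0$ at the horizon. Rescale $\sigma$ so that $N=n^2$ has $\dot N(0)=1$. Then

$$
\ddot r=-r\dot h^2,\qquad (r^2N\dot h)^{\displaystyle\cdot}=r\chi',\qquad (r^2\dot N)^{\displaystyle\cdot}=6r^2-2r\chi+\frac{8q^2}{r^2},
$$

with $\dot r(0)=U_+/r_+$. This initial value problem depends continuously on $h_+$ even at $U_+=0$, by the same contraction argument.

Suppose that $\eta$ stays bounded along a sequence. On its maximal interval $[0,\rho_*)$ with $N>0$ outside the horizon, the solution with $h_+=h_*$ then has bounded $h\ge h_*$ and $\dot r\ge0$. Since $\ddot r<0$, in fact $\dot r>0$. If $r$ were unbounded this would be a black string, so $r$ is bounded. The last two equations give $|\dot N|\le C(1+\rho)$ and $\dot h\ge c\rho/N$ for some positive constants $C$ and $c$.

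If $\rho_*=\infty$, then $N=O(\rho^2)$. If $\rho_*<\infty$, then $N\to0$, since otherwise the solution would continue, and so $N=O(\rho_*-\rho)$. In both cases $\int\dot h\,d\rho$ diverges. This contradiction proves (∗).

*Case $c_1<0$.* Now $U(r,0)$ increases with $r$. There is therefore an $\epsilon>0$ such that $U\ge\epsilon(r^2+r|\chi|)$ for all $r\ge r_+$ and all $h$. By (2.6), $u>0$ and $|k|\le1/\epsilon$, so every solution is global. Moreover,

$$
D\left(\frac{uk^2}{r^2}-2\chi\right)=-\frac{k^2}{r^2}\left(rU+2u+k^2u\right)\le0 .
$$

Hence $|h|\le|h_+|$, and every $h_+$ gives a black string.

As long as $\chi'<0$, define the positive quantities

$$
\kappa=-k,\qquad g=-\frac{U}{2r\chi'},\qquad \mathcal B=\frac{r^2\chi'}{p}.
$$

They obey

$$
D\kappa^{-1}=\mathcal B\,(2g-\kappa^{-1}),\qquad D\mathcal B^{-1}=1-\left(2-\frac{\chi}{\chi'}\kappa+\kappa^2\right)\mathcal B^{-1}, \tag{2.8}
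$$

with $\mathcal B^{-1}=0$ at the horizon. While $h\ge1$ we have $\chi/\chi'<\sqrt2$, and so $\mathcal B\ge3/2$.

Suppose that $\kappa(r_*)\le1/\theta$ and that $g\ge\theta r/r_*$ beyond some radius $r_*$. Wherever $\kappa^{-1}=\theta r/r_*$, the first equation in (2.8) gives $D\kappa^{-1}>\theta r/r_*$. Therefore, as long as $\mathcal B\geq 3/2$,

$$
\kappa\le\frac{r_*}{\theta r},\qquad h\ge h(r_*)-\frac1\theta\qquad(r\ge r_*). \tag{2.9}
$$

For large $h_+$, let $r_*$ be the first radius at which $e^h=r$. The bound on $k$ shows that $r_*\to\infty$ as $h_+\to\infty$. Since $g\ge\epsilon re^{-h}/|c_1|$, (2.9) applies with $\theta=\epsilon\min(1,1/|c_1|)$. Thus $h$ stays above $1$, and $\eta\ge\ln r_*-1/\theta\to\infty$. ∎

## 3. Thermodynamics

The horizon is generated by $\partial_t+\Omega\partial_\varphi=\zeta\,\partial_\tau$, where $\zeta=\gamma^{-3/2}R^{-1/2}$. Per unit $z$, the entropy and charge are $S=\pi r_+^2/2$ and $Q=q$. The temperature and electric potential are $T=\zeta T_0$ and $\Phi=\zeta\Phi_0$, with

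$$
T_0=\frac{\sigma_+U_+}{4\pi r_+},\qquad \Phi_0=2q\int_{r_+}^\infty\frac{\sigma\,dr}{r^2}.
$$

Varying (2.4) at fixed $r$ gives

$$
D\left[\sigma(\delta u+2p\,\delta h)\right]=-\frac{8\sigma q\,\delta q}{r}. \tag{3.1}
$$

The bracket equals $-\sigma_+U_+\delta r_+$ at the horizon. By (2.7), it tends to $-4\delta m+4\Sigma\,\delta\eta$ at infinity. Hence

$$
dm=T_0\,dS+\Phi_0\,dQ+\Sigma\,d\eta. \tag{3.2}
$$

We compute the mass and angular momentum from the Brown–York tensor [14], with counterterm density $2\sqrt{u_0/r^3}$. This is a covariant function of the boundary fields, since

$$
u_0/r^3=1-\tfrac12c_1(\lambda_1+\lambda_2)+c_0\lambda_1\lambda_2+\tfrac1{16}c_1^2(\lambda_1-\lambda_2)^2 .
$$

The comoving energy density and pressures are given by

$$
8\pi r^{3/2}\mathcal E=2(\sqrt{u_0}-\sqrt u),\qquad 8\pi r^{3/2}(\Pi_\varphi-\Pi_z)=\frac{2p_0}{\sqrt{u_0}}-\frac{2p}{\sqrt u},
$$

$$
8\pi r^{3/2}(\Pi_\varphi+\Pi_z)=\frac{u+rU+k^2u}{\sqrt u}-\frac{u_0+r\partial_ru_0}{\sqrt{u_0}} .
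$$

Using $U+k^2u/r=\partial_ru_0+O(r^{-2})$, we find $4\pi r^3(\mathcal E,\Pi_\varphi,\Pi_z)\to(2m,\,m-\Sigma,\,m+\Sigma)$. Boosting to the boundary frame and integrating over the circle gives

$$
M=\zeta\gamma^2\left[m+\tfrac12v^2(m-\Sigma)\right],\qquad J=\tfrac12\zeta\gamma^2vR\,(3m-\Sigma).
$$

Thus $H\equiv M-\Omega J=\zeta m$. At fixed $R$ we have $d\eta=\frac12\gamma^2v\,dv$ and $d\ln\zeta=-3\,d\eta$, so (3.2) becomes

$$
dM=T\,dS+\Omega\,dJ+\Phi\,dQ .
$$

For $h=0$, and in the time coordinate of [7], these formulas give $M=m(1+\omega_0^2/2)$ and $J=\frac32\omega_0m$, in agreement with [6]. The quantity $(1-\omega_0^2)m$, called the mass in [7], is $H$.

Since $\Omega$ is part of the reference metric, we work at fixed $(P,Q,R,\Omega)$. Then $dH=T\,dS$, the Gibbs free energy is $G=H-TS$, and the heat capacity is $C=T\,dS/dT$. A finite change of counterterm adds a constant to $H$ and does not affect what follows.

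We need one more consequence of (3.1). Let $\psi=\partial h/\partial h_+$ at fixed $r$, $r_+$ and $q$. The corresponding variation of $u$ is $-2p\psi$, so linearizing the last equation of (2.4) gives

$$
u\,D^2\psi+rU\,D\psi=r\left(r\chi+4rk\chi'-2k^2U\right)\psi,\qquad \psi(r_+)=1,\qquad \psi(\infty)=\frac{\partial\eta}{\partial h_+}. \tag{3.3}
$$

### 3.1 Phase Transition

If $c_1<0$ and $c_0\le0$, the temperature of the known solution increases monotonically with $r_+$. The sheared strings behave differently.

**Theorem 2.** *Let $c_1<0$, and let $c_0$ and $|v|<1$ be arbitrary. Fix a sufficiently small $\hat q>0$. For all large $R$ there is an analytic branch of black strings with $Q=c_1^2\gamma R\,\hat q$, free of closed timelike curves, along which $T$ rises, falls and rises again as $r_+$ increases. At some temperature, two strings of different entropy have equal Gibbs free energy, and both minimize $H-TS$ on the branch.*

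*Proof.* Put $L=|c_1|e^\eta$ and rescale

$$
r\to Lr,\qquad u\to L^3u,\qquad h\to h+\eta,\qquad q\to L^2q .
$$

The equations keep their form, with $\chi=-\frac12\left(e^h+e^{-h}/\gamma R\right)$ and with $c_0$ replaced by $c_0/L^2$. The boundary condition becomes $h(\infty)=0$. We first study the limit $R=\infty$, in which

$$
\chi=\chi'=-\tfrac12e^h,\qquad U=3r^2+re^h-\frac{4q^2}{r^2}.
$$

Throughout the proof, $q$ is the rescaled charge $\hat q$, and $\eta$ denotes the rescaled $h(\infty)$.

*Step 1: a region of global solutions.* Set $x=e^h/r$ and $w=4q^2e^{-h}/r^3$. Then

$$
g=1+\frac3x-w,\qquad Dx=-(1+\kappa)x,\qquad Dw=(\kappa-3)w .
$$

Call the data *admissible* if $w_+\le5/6$. Such data have $\kappa_+=1/(2g_+)<3$. While $\kappa<3$, the function $g$ increases. By (2.6), $\kappa^{-1}$ is a weighted mean of earlier values of $2g$. Hence $\kappa$ decreases, and everywhere

$$
\frac1{2g}\le\kappa<3 .
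$$

The second equation in (2.8) gives $\mathcal B\ge7/4$, and $\mathcal B\ge4$ as long as $\kappa\ge2$.

Let $r_*\ge r_+$ be the first radius at which $x\le1$. Beyond it $g\ge3r/r_*$, so (2.9) holds with $\theta=1/3$. All admissible data thus give black strings, with $0<h(r_*)-\eta\le3$. If $x_+\ge1$, then also

$$
r_+x_+^{1/4}\le r_*,\qquad e^{\eta}<r_*\le e^{\eta+3}. \tag{3.4}
$$

*Step 2: the branch.* Write $D\ln\psi=\kappa(2\kappa-\mu)$. Equation (3.3) becomes

$$
D\mu=\mathcal B(1-\mu)+\kappa(2\kappa-\mu)^2,\qquad \mu(r_+)=1 .
$$

At $\mu=4$ the right side is $-3\mathcal B+4\kappa(\kappa-2)^2$. For $\kappa\le2$ this is at most $-\frac{21}{4}+\frac{128}{27}<0$. For $2\le\kappa<3$ it is less than $-12+12=0$. So $\mu<4$, and

$$
\frac{\partial\eta}{\partial h_+}\ge\exp\left(-4\int\kappa\,d\ln r\right)>0 .
$$

By (3.4), $\eta\to\infty$ as $h_+\to\infty$. There is therefore a unique solution with $w_+<5/6$ and $\eta=0$ whenever the smallest admissible $h_+$ gives $\eta<0$. Because $\eta<h_+$, this is the case for $r_+^3\ge24q^2/5$. For $q=0$ the solution exists at every $r_+$.

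We obtain an analytic branch on a maximal interval $r_0<r_+<\infty$. Either $r_0=0$, or the branch reaches $w_+=5/6$ at $r_0$. Along it $h>0$, and

$$
4\pi T_0=g_+\exp\int_{r_+}^\infty\kappa(1-\kappa)\,d\ln r . \tag{3.5}
$$

*Step 3: the right end and the falling part.* If $r_+^3\ge8q^2$, then $g_+>1/2$ and $\kappa<1$, so $4\pi T_0>g_+>1/2$. If moreover $r_+>e^3$, then (3.4) forces $x_+<1$, and hence $h_+\le3$. In that case $g_+\ge3e^{-3}r_+$, so $T_0\to\infty$ as $r_+\to\infty$.

For $q=0$ we have $g\geq1$ and $1/(2+6r)\le\kappa\le1/2$. Then (3.5) diverges as $r_+\to0$. Choose $r_1<1$ with $T_0(r_1)>T_0(1)$. By continuity this inequality persists for small $q$, and we also take $8q^2\le r_1^3$.

*Step 4: the left end.* We claim that for small $q>0$ the branch contains a point $r_a$ with $4\pi T_0<1/2$. By Step 3, such a point has $r_a<r_1$.

Suppose first that $r_0=0$, and let $r_+\to0$. By (3.4), $1<r_*\le e^3$, so $w(r_*)=4q^2/r_*^4$ is bounded below. Therefore

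$$
\int_{r_+}^{r_*}(3-\kappa)\,d\ln r=\ln\frac{w_+}{w(r_*)}
$$

stays bounded. We have $\kappa(1-\kappa)\le-6+5(3-\kappa)$, and the region $r>r_*$ contributes at most $3$ to the integral in (3.5). Hence $T_0\to0$.

Suppose next that $r_0>0$, and take the solution at $r_+=r_0$. It has $r_0^3<24q^2/5$ and $x_+>1/r_0$, so $x_+$ is large when $q$ is small. Let $d=g-\frac16$, which starts at $3/x_+$. From $\kappa\ge1/(2g)$ we get $3-\kappa\le18d$, and so

$$
Dd=\frac{3(1+\kappa)}{x}+(3-\kappa)w\le4d+15d=19d .
$$

Thus $d\le1/30$ on an interval of $\ln r$ of length $\frac1{19}\ln(x_+/90)$. There $\kappa\ge5/2$ and $\kappa(1-\kappa)\le-15/4$. On the rest of $[r_+,r_*]$ we use

$$
\kappa(1-\kappa)\le\tfrac3{16}(1+\kappa)=-\tfrac3{16}D\ln x .
$$

Equation (3.5) now gives

$$
\ln(4\pi T_0)\le\left(\tfrac3{16}-\tfrac{15}{76}\right)\ln x_++\text{const}.
$$

The coefficient is negative and the constant is independent of $q$. This proves the claim.

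*Step 5: finite $R$ and coexistence.* Choose $r_b$ so large that

$$
T(r_a)<\min_{[r_1,r_b]}T,\qquad T(r_1)>T(1),\qquad T(r_b)>\max_{[r_a,1]}T . \tag{3.6}
$$

By Lemma 1, Step 2 and the implicit function theorem, the branch over the compact interval $[r_a,r_b]$ persists for large finite $R$. So do the strict inequalities (3.6).

Shrink the interval so that its left and right ends are the strict minimum and maximum of $T$. By (3.6) it still contains $[r_1,1]$. For $\bar T$ between these two extremes, every minimizer of $H-\bar TS$ has $T=\bar T$, because $dH=T\,dS$. If the minimizer were always unique, it would move continuously from one end of the interval to the other. Then $T$ would be monotonic, contradicting (3.6). So there are two minimizers at some $\bar T$.

Finally, in the rescaled variables $g_{\varphi\varphi}$ has the sign of $1-v^2n^2/a^2$. By (2.5),

$$
\Box\ln(n/a)=A+K+2E. \tag{3.7}
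$$

At $R=\infty$ we have $A=K=0$, so $n/a$ increases from $0$ to $1$. By Lemma 1, $n/a$ converges uniformly as $R\to\infty$. Thus $g_{\varphi\varphi}>0$ for large $R$, and $t$ is a time function in the exterior. ∎

The physical temperature is $|c_1|\sqrt{1-v^2}$ times the rescaled $T_0$. At large $R$ the scale of this transition is therefore set by $c_1$ and the rotation speed, and $c_0$ drops out.

### 3.2 Thermal stability

**Theorem 3.** *Let $c_0\le0\le c_1$. For every $Q$, $R>0$, $|v|<1$ and $T>0$ there is exactly one black string of the form (2.2). It depends analytically on $T$, has no closed timelike curves, and satisfies*

$$
0<C\le(2+\sqrt6)\,S .
$$

*Proof.* Define

$$
V=\frac Ur,\qquad \Gamma=3r-\frac{c_0}{r}+\frac{12q^2}{r^3}.
$$

Then $DV=\Gamma-2k\chi'$. Since $c_0\le0$, we also have

$$
\Gamma\ge V+2\chi,\qquad D\Gamma\le\Gamma . \tag{3.8}
$$

If $c_1=0$ or $h_+=0$, then $h$ is constant, $V$ increases, and $d\ln T/d\ln S=\Gamma_+/2V_+\ge1/2$. By the symmetry $h\to-h$, it remains to treat $c_1>0$ and $h_+>0$. In that case $k>0$ and $\chi>\chi'>0$.

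*Step 1: $V>0$ on every black string.* At a first zero of $V$ we would have $2k\chi'\ge\Gamma\ge2\chi$, and hence $k>1$. While $V\le0$, (2.4) gives $Dk>0$, so

$$
D\ln(k\chi'/\Gamma)>k\chi/\chi'-1>0 .
$$

Then $DV$ stays negative from that point on. This contradicts $V\to\infty$.

*Step 2: uniqueness at fixed entropy.* Define

$$
Y=V^2-\frac{2u\,DV}{r^2},\qquad Z=2\chi'-kV .
$$

At the horizon $Y=V_+^2>0$ and $Z=\chi'_+>0$. A direct calculation from (2.4) gives

$$
DY+k^2Y=Z^2+\frac{2u}{r^2}\left[2\chi k^2-4\chi'k+2\Gamma-D\Gamma\right].
$$

By (3.8) and Step 1, the bracket exceeds $2\chi(k-1)^2$. Hence $Y>0$. At a zero of $Z$, (2.4) gives

$$
DZ=2k\chi+\frac{kr^2}{2u}\,Y>0,
$$

so $Z$ never vanishes. Equation (3.3) can be written as

$$
D(\sigma u\,D\psi)=\sigma r^2(\chi+2kZ)\,\psi .
$$

It follows that $\partial\eta/\partial h_+\ge1$ on every black string. The same equation gives this bound at $h_+=0$.

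By (∗), an interval of black string data with a left endpoint $h_*>0$ would have $\eta\to\infty$ at that endpoint. This is impossible, because $\eta$ increases with $h_+$. So the data $h_+\ge0$ form a single interval starting at $0$, and $\eta$ maps it bijectively onto $[0,\infty)$.

Let $r_e$ be the zero of the increasing function $V(r,0)$. The condition $U_+>0$ requires $r_+>r_e$, and Theorem 1 applies for every such $r_+$. The black strings of given charge therefore form one connected analytic family, labelled by $r_+>r_e$ and $\eta$.

*Step 3: the heat capacity.* We apply a maximum principle to the linearized equations, in the spirit of nondegeneracy arguments for asymptotically hyperbolic Einstein metrics [15]. Introduce the harmonic coordinate

$$
y=-\Theta\int_r^\infty\frac{dr}{r\sigma u},\qquad \Theta=8T_0S,\qquad -\infty<y<0 .
$$

On radial functions $\Box=\mathcal L^{-2}\partial_y^2$, where $\mathcal L=nr^2/\Theta$. Vary $r_+$ at fixed $q$, $\eta$ and $y$, and set

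$$
\nu=\delta\ln\mathcal L,\quad \xi=\delta\ln r,\quad \vartheta=\delta h,\quad \omega=\nu-\xi,\quad \xi_a=\xi+\vartheta,\quad \xi_b=\xi-\vartheta .
$$

Linearizing (2.5) gives

$$
\begin{aligned}
\Box\xi&=2\nu W+A\xi_a+B\xi_b+(2K+4E)\xi,\\
\Box\vartheta&=\nu(B-A)+\tfrac12(A\xi_a-B\xi_b),\\
\Box\omega&=\nu(4W+A+B+2K+4E)+\tfrac32(A\xi_a+B\xi_b)+2K\xi .
\end{aligned}
$$

Consider $\mathcal N=\omega^2+2\xi^2+\vartheta^2$. Dropping the nonnegative gradient terms, we find

$$
\begin{aligned}
\tfrac12\Box\mathcal N\ \ge\ &4W\nu^2+A\left(\nu^2+\tfrac12\nu\xi_a+\tfrac12\xi_a^2\right)+B\left(\nu^2+\tfrac12\nu\xi_b+\tfrac12\xi_b^2\right)\\
&+2K(\nu^2+\xi^2)+4E(\nu^2-\nu\xi+2\xi^2).
\end{aligned}
$$

Each quadratic form is nonnegative. So are $A$, $B$, $K$ and $E$, and $W>0$ by Step 1. Hence $\mathcal N$ is convex in $y$.

The choice of $\Theta$ makes $y-\ln(r-r_+)$ analytic at the horizon. So $r$, $h$ and $\ln(\mathcal L^2e^{-y})$ are analytic in $e^y$ and in the parameters. Therefore $\mathcal N$ has a finite limit as $y\to-\infty$, and

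$$
\mathcal N(-\infty)\ge2(\delta\ln r_+)^2=\tfrac12(\delta\ln S)^2 .
$$

As $y\to0$ we have $r^3\simeq\Theta/3|y|$ and $\mathcal L\simeq1/3|y|$. By Lemma 1, the corrections are analytic in $|y|^{1/3}$ and in the parameters. Thus $\nu\to0$, $\vartheta\to0$ and $\xi\to\frac13\delta\ln\Theta$, which gives

$$
\mathcal N(0)=\tfrac13\left(\delta\ln(TS)\right)^2 .
$$

A convex function that is bounded at $-\infty$ is nondecreasing. Comparing the two ends,

$$
\left|1+\frac{d\ln T}{d\ln S}\right|\ge\sqrt{\frac32}.
$$

The expression inside the modulus is positive at $\eta=0$, and the family is connected. Hence $d\ln T/d\ln S\ge\sqrt{3/2}-1$ everywhere, which is the stated bound on $C$.

This bound also shows that $T\to\infty$ as $S\to\infty$. Since $4\pi T_0\le V(r_+,0)$, we have $T\to0$ as $r_+\to r_e$. Each temperature is therefore attained exactly once.

Finally, (3.7) shows that $n/a$ increases to $e^{-\eta}$. Hence $g_{\varphi\varphi}=a^2(1-v^2e^{2\eta}n^2/a^2)>0$. ∎

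For $c_0>0$ and small charge, the critical temperature found in [7] is positive, and the strings with $\eta=0$ have a van der Waals transition just below the critical pressure. Combining this with Theorems 2 and 3 gives the main result.

**Corollary.** *For given $c_0$ and $c_1$, the black strings (2.2) have a first order transition for some values of $(P,Q,R,\Omega)$ if and only if $c_0>0$ or $c_1<0$. Equivalently, this happens if and only if the mass term violates the null energy condition. Otherwise they have positive heat capacity and no phase transition of any order.*

## 4. Conclusions

We have extended the charged rotating black string of dRGT massive gravity to every boundary radius and subluminal speed, and derived the charges and first law of the enlarged family. The coupling $c_1$, which only shifts the temperature of the known solution, controls the response to shear. When it is negative it produces a van der Waals transition on its own. When the mass term obeys the null energy condition, no amount of charge, rotation or shear produces one.

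These results concern homogeneous strings of the form (2.2) at fixed charge. In Theorem 2, as in the usual swallowtail construction, the coexisting phases are compared with the other strings on their branch. We have not located the endpoint of the new transition line, and we have not studied charge fluctuations of the sheared strings.

Dynamical stability is also a separate question. The isotropic solutions are known to be unstable when $c_1r_+<c_0$ [16], which is a violation of the null energy condition at the horizon. It would be useful to know whether any of the transitions allowed by the Corollary can join two dynamically stable phases.

## References

[1] C. de Rham, G. Gabadadze and A. J. Tolley, *Resummation of massive gravity*, Phys. Rev. Lett. 106 (2011) 231101.

[2] D. Vegh, *Holography without translational symmetry*, arXiv:1301.0537.

[3] D. Kubizňák and R. B. Mann, *P–V criticality of charged AdS black holes*, JHEP 07 (2012) 033.

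[4] J. P. S. Lemos, *Cylindrical black hole in general relativity*, Phys. Lett. B 353 (1995) 46.

[5] L. Tannukij, P. Wongjun and S. G. Ghosh, *Black string in dRGT massive gravity*, arXiv:1701.05332.

[6] S. G. Ghosh, R. Kumar, L. Tannukij and P. Wongjun, *Rotating black strings in de Rham-Gabadadze-Tolley massive gravity*, arXiv:1903.08809.

[7] S. H. Hendi, H. Zarei, M. Faizal, B. Pourhassan and Z. Armanfard, *Black string in massive gravity*, arXiv:2004.13143.

[8] J. Xu, L.-M. Cao and Y.-P. Hu, *P–V criticality in the extended phase space of black holes in massive gravity*, arXiv:1506.03578.

[9] S. H. Hendi, R. B. Mann, S. Panahiyan and B. Eslam Panah, *Van der Waals like behaviour of topological AdS black holes in massive gravity*, arXiv:1702.00432.

[10] H. Chen, M.-Y. Zhang, Y. Yang, Q. Huang and Z.-W. Long, *Universal thermodynamic topological classes of the charged dRGT black string*, arXiv:2605.28523.

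[11] M. Baggioli, V. Cáncer Castillo and O. Pujolàs, *Black rubber and the non-linear elastic response of scale invariant solids*, arXiv:2006.10774.

[12] M. Baggioli, L. Li, W.-J. Li and H.-T. Sun, *Mechanical stability of homogeneous holographic solids under finite shear strain*, arXiv:2311.16423.

[13] L. Cheng, X.-H. Ge and S.-J. Sin, *Anisotropic plasma with a chemical potential and scheme-independent instabilities*, arXiv:1404.1994.

[14] J. D. Brown and J. W. York, *Quasilocal energy and conserved charges derived from the gravitational action*, Phys. Rev. D 47 (1993) 1407.

[15] C. R. Graham and J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991) 186.

[16] R. A. Davison, *Momentum relaxation in holographic massive gravity*, arXiv:1306.5792.
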